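\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand\HH{\mathcal H}
\newcommand\KK{\mathcal K}
\newcommand\GG{\mathcal G}
\newcommand\CB{\mathsf{CB}}
\newcommand\CM{\mathsf{CM}}
\newcommand\vp{\mathsf{vp}}
\newcommand\vcf{\mathsf{vc}^*}
\newcommand\vpf{\mathsf{vp}^*}
\newcommand\ee{\mathrm e}
\newcommand\Prob{\mathbf{Pr}}
\newcommand\Exp{\mathbf{E}}
\newcommand\ind{\mathsf{ind}}

\title{The sharp fractional Erd\H os--Pyber theorem,\\ and secret sharing beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $d$-uniform hypergraph on $n$ vertices is shown to have a fractional
partition into complete $d$-partite subhypergraphs in which each vertex has
load at most $(1+o(1))\,n^{d-1}/(\ee\,d!\ln n)$. The constant is best
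possible, even for fractional covers by complete multipartite hypergraphs.
This closes the gap of a factor $1.89$ left by Csirmaz, Ligeti and Tardos.
We then show that secret sharing is not bound by this limit. Every
$d$-uniform hypergraph is realized by a linear scheme for a one-bit secret
with shares of $O(n^{d-1}(\log\log n)^{2d+1}/\log^d n)$ bits. For graphs this
lowers the long-standing bound $O(n/\log n)$ to $n/(\log n)^{2-o(1)}$.
\end{abstract}

\section{Introduction}

How large must the shares be in a secret sharing scheme whose minimal
authorized sets are the edges of a graph on $n$ vertices? The standard upper
bound, $O(n/\log n)$, comes from the theorem of Erd\H os and Pyber \cite{EP}:
the edges can be partitioned into complete bipartite graphs with only
$O(n/\log n)$ of them at any vertex. (Throughout, $\log$ is binary and $\ln$
is natural.) Csirmaz, Ligeti and Tardos \cite{CLT} extended the theorem to
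$d$-uniform hypergraphs. They obtained the bound $(c+o(1))n^{d-1}/\log n$ with
$c=1/(d-2)!$ for partitions and with $c=1/d!$ for fractional partitions, and
showed that no $c$ below $0.53/d!$ is possible.

The integral problem has since been solved by Krapivin, Przybocki,
Sanhueza-Matamala and Subercaseaux \cite{KPSS}: the right constant is $1/d!$.
For fractional partitions of graphs, the constant $1/2$ was lowered to
$0.4999$ in \cite{Gem} for the average load. The lower bound for graphs,
$0.2653\ldots$, goes back to Chung, Erd\H os and Spencer \cite{CES}. Our first
result determines the fractional constant, for the maximum load and for every
$d$. It is $(\log\ee)/(\ee\,d!)=0.5307\ldots/d!$, so the lower bound of
\cite{CLT} is the truth.

Covering by complete multipartite hypergraphs can therefore give nothing
more. It was pointed out in \cite{CLT} that a better order of magnitude for
the share size needs another method. As far as we know, none has been found
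for graphs, whatever the length of the secret; see \cite{Bei,BF,KPSS}. Our
second result saves a factor of $(\log n)^{d-1-o(1)}$ over the
Erd\H os--Pyber bound for every $d\ge2$, already for one-bit secrets. The idea
is to cut the hypergraph into pieces of two kinds. In the first kind the edges
are covered by a sparse family of sets. In the second kind every independent
set is thinly spread. Both kinds admit unusually small shares.

Section~\ref{sec:results} contains the definitions and the statements. The
fractional theorem is proved for graphs in Sect.~\ref{sec:graph} and for
hypergraphs in Sect.~\ref{sec:hyper}. The scheme occupies the rest of the
paper. Its building block is described in Sect.~\ref{sec:cells}, the two kinds
of pieces are treated in Sects.~\ref{sec:sparse} and~\ref{sec:thin}, and
Sect.~\ref{sec:final} puts them together.

\section{Preliminaries and results}\label{sec:results}

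\subsection{Hypergraph decomposition}

We use the notation of \cite{CLT}. A $d$-uniform hypergraph is \emph{complete
multipartite} if its vertices are divided into parts and its edges are all the
$d$-sets meeting $d$ different parts. The family of these hypergraphs is
$\CM$, and $\CB$ is the subfamily with exactly $d$ parts.

A \emph{fractional $\mathcal F$-partition} of $\HH$ puts non-negative weights
on the subhypergraphs of $\HH$ that belong to $\mathcal F$, so that every edge
gets total weight exactly $1$. In a \emph{fractional $\mathcal F$-cover} every
edge gets at least $1$. The \emph{load} of a vertex is the total weight of the
subhypergraphs containing it. The least possible maximum load is denoted by
$\vpf_{\mathcal F}(\HH)$ for partitions and by $\vcf_{\mathcal F}(\HH)$ for
covers. Thus $\vcf_\CM(\HH)\le\vpf_\CB(\HH)$. We quote the following lower
bound.

\begin{thm}[Csirmaz, Ligeti and Tardos \cite{CLT}]\label{thm:lower}
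Fix $d\ge2$, $0<p<1$ and $\epsilon>0$. Let $\HH$ contain each $d$-subset of an
$n$-set independently with probability $p$. With probability tending to $1$,
\[
 \vcf_\CM(\HH)\ge\Big(\frac{p\log(1/p)}{d!}-\epsilon\Big)\frac{n^{d-1}}{\log n}.
\]
\end{thm}

\subsection{Secret sharing}

Fix a finite field $\mathbb F$. In a \emph{linear scheme} the secret is one
element $s\in\mathbb F$. The share of a vertex is a list of linear
combinations of $s$ and of independent uniform random elements of $\mathbb F$.
The \emph{size} of the share is the length of this list. The scheme
\emph{covers} a set of vertices if their shares determine $s$. It is
\emph{hidden} from the set if the joint distribution of their shares does not
depend on $s$. A set is \emph{independent} in $\HH$ if it contains no edge. A
scheme \emph{realizes} $\HH$ if it covers every edge and is hidden from every
independent set, of whatever size.

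The \emph{complexity} $\sigma(\HH)$ is the infimum, over all perfect schemes
realizing $\HH$, linear or not, of the largest entropy of a share divided by
the entropy of the secret. It is at most the largest share size in any linear
scheme realizing $\HH$.

We combine schemes in two standard ways. In both, the share sizes add up.
\begin{itemize}
\item The \emph{OR} runs the schemes independently on the same secret. It
covers a set if one of them does, and it is hidden from a set if all of them
are.
\item The \emph{AND} writes $s$ as a uniformly random sum and shares one
summand with each scheme, independently. It covers a set if all of them do,
and it is hidden from a set if one of them is.
\end{itemize}

\subsection{Results}

In all estimates $d$ is fixed and $n$ is large. Implied constants depend on
$d$ only.

\begin{thm}\label{thm:frac}
Let $d\ge2$. Every $d$-uniform hypergraph $\HH$ on $n$ vertices satisfies
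\[
 \vpf_\CB(\HH)\le
 \Big(\frac{\log\ee}{\ee\,d!}+O\Big(\frac{\log\log n}{\log n}\Big)\Big)
 \frac{n^{d-1}}{\log n}.
\]
\end{thm}

Theorem~\ref{thm:lower} with $p=1/\ee$ matches this bound. Hence the maximum
of each of $\vpf_\CB$, $\vcf_\CB$, $\vpf_\CM$ and $\vcf_\CM$ over $n$-vertex
hypergraphs is $(1+o(1))\,n^{d-1}/(\ee\,d!\ln n)$. In view of \cite{KPSS},
allowing fractional weights reduces the worst-case load by the factor
$\ee\ln2=1.884\ldots$ for every $d$.

\begin{thm}\label{thm:share}
Let $d\ge2$. Over any finite field, every $d$-uniform hypergraph $\HH$ on $n$
vertices is realized by a linear scheme in which all shares have size
\[
 O\Big(\frac{n^{d-1}(\log\log n)^{2d+1}}{\log^d n}\Big).
\]
The same bound therefore holds for $\sigma(\HH)$. In particular,
$\sigma(G)=O(n(\log\log n)^5/\log^2n)$ for every graph $G$ on $n$ vertices.
\end{thm}

Unlike Theorem~\ref{thm:frac}, this bound is not claimed to be sharp, and the
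power of $\log\log n$ has not been optimized. We have not been able to decide
whether $\sigma(G)=O(n^{1-\epsilon})$ for some $\epsilon>0$. The lower bound
known for linear schemes on graphs is $\Omega(\sqrt n)$ \cite{BGP}.

\section{Graphs -- the fractional constant}\label{sec:graph}

The treatment of dense graphs in \cite{CLT} pairs a random set $A$ with a
thinned part of its common neighborhood. We do the same, with one change.
Each vertex uses sets $A$ of one exact size, chosen according to its own
degree.

\begin{lemma}\label{lem:graph}
Every graph on $n$ vertices has a fractional $\CB$-partition of total weight
at most $n^2/\ln^2n$ in which every load is at most
$\big(\frac1{2\ee}+O(\frac{\ln\ln n}{\ln n})\big)\frac n{\ln n}$.
\end{lemma}

\begin{proof}
Put $m=\lfloor\ln^2n\rfloor$ and $Q=n/\ln^4n$. Let $v$ be a vertex with
neighborhood $N(v)$ and degree $D_v\ge1$. Let $s_v$ be the largest integer $s$
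with $1\le s\le\min(m,D_v)$ and
\begin{equation}\label{eq:size}
 \binom{n-1}{s-1}\le Q\binom{D_v-1}{s-1}.
\end{equation}
The value $s=1$ qualifies, so $s_v$ exists. Set
$w_v=\frac12\binom{D_v-1}{s_v-1}^{-1}$. For a set $A$ of $1\le s\le m$
vertices and a real $\tau>0$, let
\[
 B(A,\tau)=\{v:\ s_v=s,\ A\subseteq N(v),\ w_v>\tau\}.
\]
For $B\ne\emptyset$, give the ordered pair $(A,B)$ the weight equal to the
Lebesgue measure of $\{\tau:B(A,\tau)=B\}$. A pair of positive weight spans a
complete bipartite subgraph. For fixed $A$ and $v$, the pairs $(A,B)$ with
$v\in B$ have total weight $w_v$ if $|A|=s_v$ and $A\subseteq N(v)$, and total
weight $0$ otherwise.

For an edge $uv$, the pairs with $u\in A$ and $v\in B$ thus have total weight
$\binom{D_v-1}{s_v-1}w_v=1/2$. The pairs with $v\in A$ and $u\in B$ supply the
other half. So we have a fractional partition.

By \eqref{eq:size}, the pairs with a given first member $A$ of size $s$ have
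total weight at most $\frac Q2\binom{n-1}{s-1}^{-1}$. Hence the pairs with
$v\in A$ contribute at most $mQ/2\le n/\ln^2n$ to the load of $v$. Summing
over $v$ gives the bound on the total weight.

The pairs with $v\in B$ contribute $\binom{D_v}{s_v}w_v=D_v/(2s_v)$. This is
$O(n/\ln^2n)$ if $s_v=m$ or $D_v\le m$. In the remaining case \eqref{eq:size}
fails for $s=s_v+1$. With $x=D_v-m>0$ this gives
\[
 Q<\prod_{i=1}^{s_v}\frac{n-i}{D_v-i}\le\Big(\frac nx\Big)^{s_v},
 \qquad\text{so}\qquad
 \frac{D_v}{s_v}\le m+\frac{x\ln(n/x)}{\ln Q}\le m+\frac n{\ee\ln Q}.
\]
Since $\ln Q=\ln n-4\ln\ln n$, the lemma follows.
\end{proof}

\section{Uniform hypergraphs}\label{sec:hyper}

The passage to hypergraphs is the averaging over links used in \cite{CLT}.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
For each $(d-2)$-set $S$, apply Lemma~\ref{lem:graph} to the graph of pairs
$uv$ for which $S\cup\{u,v\}$ is an edge of $\HH$. Extend each complete
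bipartite graph obtained to a member of $\CB$ by adding the elements of $S$ as
singleton parts, and divide its weight by $\binom d2$. An edge of $\HH$
contains $\binom d2$ sets $S$, so this is a fractional partition of $\HH$.

Fix a vertex $v$. The $O(n^{d-3})$ sets $S$ containing $v$ contribute
$O(n^{d-1}/\ln^2n)$ to its load, by the bound on the total weight. The other
sets contribute at most $\binom{n-1}{d-2}/\binom d2\le2n^{d-2}/d!$ times the
load bound of the lemma. Adding the two contributions proves the theorem.
\end{proof}

\section{Boxes and the basic scheme}\label{sec:cells}

We turn to Theorem~\ref{thm:share}. Take disjoint copies $V_1,\dots,V_d$ of
the vertex set of $\HH$. Let $\KK$ be the $d$-partite hypergraph whose edges
are the tuples in $V_1\times\dots\times V_d$ that list an edge of $\HH$. We
identify a tuple with the set of its entries. Given a scheme realizing $\KK$,
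hand each vertex of $\HH$ the shares of its $d$ copies. The result realizes
$\HH$, so it is enough to realize $\KK$. From now on, edges and independent
sets are those of $\KK$. A scheme is \emph{safe} if it is hidden from every
independent set.

The following parameters stay fixed:
\[
 L=\ln n,\quad \lambda=\ln L,\quad
 \rho=\frac{\lambda^{2d+1}}{L^d},\quad
 \theta=\frac{8d\lambda^2}{L},\quad
 t=\Big\lfloor\frac L{10d\lambda}\Big\rfloor,\quad
 k=\frac L{\lambda^2}.
\]
Note that $k\le t$ for large $n$, and that $L^{2dt}\le n^{1/5}$.

A \emph{box} is a product $X=X_1\times\dots\times X_d$ with
$X_i\subseteq V_i$. The $X_i$ are its \emph{sides}, their union is $V(X)$, and
$|X|=\prod_i|X_i|$. A sub-box $A$ is \emph{$\beta$-large in $X$} if the
product of any $d-1$ of the ratios $|A_i|/|X_i|$ is at least $\beta$. In that
case each ratio is at least $\beta$, and $|A|\ge\beta^2|X|$.

A nonempty box $X$ is \emph{cheap} if some safe scheme covers all edges in
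$X$, gives nothing to vertices outside $V(X)$, and gives each $v\in X_i$ a
share of size at most $c_0\rho|X|/|X_i|$. The constant $c_0=c_0(d)$ is chosen
larger than the implied constants in the two constructions below, in
Lemmas~\ref{lem:sparse} and~\ref{lem:thin}. Neither of those depends on $c_0$.

Our building block is the following scheme. We claim no novelty for it. It is
a relative of the linear protocols for conditional disclosure of secrets in
\cite{GKW}. The reader should also compare the recent work of Nir \cite{Nir},
who realizes every access structure linearly with shares of size about
$2^{n/2}$, and has a variant for uniform hypergraphs.

\begin{lemma}\label{lem:cell}
Let $W\subseteq V_1\cup\dots\cup V_{d-1}$, $Z\subseteq V_d$ and $m\ge0$. There
is a scheme on $W\cup Z$ that covers all edges inside $W\cup Z$ and is hidden
from every independent $I$ with $|I\cap W|\le m$. The shares have size $1$ in
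$Z$, and size at most $\min(2^{|W|},(|W|+1)^m)$ in $W$.
\end{lemma}

\begin{proof}
Write the secret as a uniformly random sum $s=\sum_S\xi_S$, over the sets
$S\subseteq W$ with $|S|\le m$. A vertex $w\in W$ receives every $\xi_S$ with
$w\notin S$. A vertex $z\in Z$ receives a single element, the sum of those
$\xi_S$ for which $S\cup\{z\}$ contains an edge.

Let $f\cup\{z\}$ be an edge with $f\subseteq W$. If $\xi_S$ is not a term in
the share of $z$, then $f\not\subseteq S$, so some member of $f$ holds
$\xi_S$. Hence the edge is covered.

If $I$ is independent and $S=I\cap W$ has at most $m$ elements, then no share
of $I$ involves $\xi_S$. The other summands are jointly uniform whatever $s$
is, so the scheme is hidden from $I$.
\end{proof}

Of course any class may play the role of $V_d$. Cutting $V_1,\dots,V_{d-1}$
into blocks of about $(\log n)/(2d)$ vertices and applying the lemma to each
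tuple of blocks already gives shares of size $O(n^{d-1}/\log^{d-1}n)$. For
graphs that is just the Erd\H os--Pyber bound. The remaining work gains one
more logarithm.

We shall use a standard tail bound. Suppose that $m$ trials are made, and that
any $r$ given trials all succeed with probability at most $p^r$. This holds
for independent trials, and for sampling without replacement, when the success
rate is at most $p$. For an integer $r\ge6pm$,
\begin{equation}\label{eq:tail}
 \Prob(\text{at least $r$ successes})\le\binom mr p^r\le(\ee pm/r)^r\le2^{-r}.
\end{equation}

\section{Sparse boxes and containers}\label{sec:sparse}

In this section $C$ is a box whose sides have at least $n^{1/3}$ elements. A
\emph{half} of $C$ is a sub-box $C'$ with $|C'_i|\ge|C_i|/2$ for all $i$. We
show that either some half of $C$ is cheap, or the independent sets of $C$ lie
in a few smaller boxes.

The second alternative is a hypergraph container lemma. The maximal family $M$
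below and the probabilistic choice of fingerprints are adapted from Campos and
Samotij \cite{CS}. We give the proof because our sides may have very different
sizes.

Put $q(v)=k/|C_i|$ for $v\in C_i$, and $q(S)=\prod_{v\in S}q(v)$. Let
$\kappa=2^{-d-1}$, so that $q(v)\le\kappa/2$ for large $n$. Choose a maximal
family $M$ of edges in $C$ such that
\[
 \deg(S):=\sum_{S\subseteq f\in M}q(f\setminus S)\le\kappa
 \qquad\text{whenever }1\le|S|<d.
\]
Call $S$ \emph{saturated} if $\deg(S)>\kappa/2$. By maximality, every edge in
$C$ belongs to $M$ or contains a saturated set. Let $\mu=\sum_{f\in M}q(f)$.

\begin{lemma}\label{lem:sparse}
If $\mu<\kappa k/4$, then some half of $C$ is cheap.
\end{lemma}

\begin{proof}
For each $i$ we have $\sum_{v\in C_i}q(v)\deg(v)=\mu$, so fewer than half of
the vertices of $C_i$ are saturated. The unsaturated vertices therefore span a
half $C'$. Let $\GG$ consist of $M$ and the saturated sets of size at least
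$2$. Every edge in $C'$ contains a member of $\GG$.

For $P\subseteq\{1,\dots,d\}$ with $|P|\ge2$, let $\GG_P$ consist of the
members of $\GG$ that meet exactly the classes indexed by $P$. Every vertex
$z$ satisfies
\begin{equation}\label{eq:deg}
 \sum_{z\in S\in\GG_P}q(S\setminus\{z\})\le2.
\end{equation}
Indeed, if $|P|=d$ the sum is $\deg(z)$. Otherwise it is at most
$\frac2\kappa\sum_S q(S\setminus\{z\})\deg(S)\le\frac2\kappa\deg(z)$, since an
edge of $M$ contains at most one member of $\GG_P$.

Fix $P$. We build a safe scheme covering the edges in $C$ that contain a
member of $\GG_P$. By symmetry assume $1,d\in P$. Cut $C_1$ into blocks of
size $\ell=\lceil L^d\rceil$, and cut each $C_j$ with $j\notin P$ into blocks
of size $t$. The last block of a side may be smaller. A \emph{cell} is the
union of
\begin{itemize}
\item a nonempty set of at most $t$ vertices from one block of $C_1$,
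\item a set $Y$ consisting of one vertex of $C_j$ for each
$j\in P\setminus\{1,d\}$, and
\item one block of $C_j$ for each $j\notin P$.
\end{itemize}

Let $z\in C_d$. For each $Y$ and each block of $C_1$, take the vertices $x$ of
the block with $Y\cup\{x,z\}\in\GG_P$. Divide them into groups of size $t$ and
at most one smaller group. Let $z$ \emph{join} all cells formed from such a
group, the corresponding $Y$, and any blocks for the indices outside $P$.

For each cell $W$ apply Lemma~\ref{lem:cell} with $m=|W|$, where $Z$ is the
set of vertices that joined $W$. Take the OR of these schemes. It is safe, and
it covers the required edges.

Put $\Pi=\prod_{j\in P\setminus\{d\}}|C_j|$. By \eqref{eq:deg}, $z$ lies in at
most $2\Pi/k^{|P|-1}$ members of $\GG_P$. So it forms at most
$2\Pi/(k^{|P|-1}t)+2\Pi/\ell$ groups. As $k\le t$ and $\ell\ge t^d$, its share
has size at most
\[
 \Big(\frac{2\Pi}{k^{|P|-1}t}+\frac{2\Pi}{\ell}\Big)
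 \prod_{j\notin P}\frac{2|C_j|}t
 =O\Big(\frac1{k^{d-1}t}\Big)\frac{|C|}{|C_d|}=O(\rho)\frac{|C|}{|C_d|}.
\]
A vertex of $C_j$ with $j<d$ lies in at most $(\ell+1)^t|C|/(|C_j||C_d|)$
cells, and receives at most $2^{dt}$ elements from each. Here
$(\ell+1)^t2^{dt}\le L^{2dt}\le n^{1/5}$ and $|C_d|\ge n^{1/3}$. So this share
has size $O(\rho)|C|/|C_j|$.

Finally take the OR over all $P$ and discard the shares outside $V(C')$. Since
$|C|/|C_i|\le2^d|C'|/|C'_i|$, the box $C'$ is cheap.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\delta=\kappa/(16d)$ and $a=2d/\delta$. Suppose that no half of $C$ is
cheap. Then to each independent $F\subseteq V(C)$ one can assign a possibly
empty sub-box $C(F)$ with $|C(F)|\le(1-\delta)|C|$, so that the following
holds. Every independent $J\subseteq V(C)$ has a subset $F$ with $|F|\le ak$
and $J\subseteq V(C(F))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sparse}, $\mu\ge\kappa k/4$. Let $U\subseteq V(C)$ contain
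each $v$ independently with probability $q(v)$. Let $\ind(U)$ be the largest
size of an independent subset of $U$.

Given that $f\in M$ lies in $U$, the expected number of other members of $M$
that lie in $U$ and meet $f$ is at most
$\sum_{\emptyset\ne S\subsetneq f}\deg(S)\le2^d\kappa=1/2$. So, in
expectation, at least $\mu/2$ members of $M$ lie in $U$ and meet no other such
member. These edges are disjoint, and an independent set misses a vertex of
each. Therefore
\[
 \Exp\,\ind(U)\le dk-\mu/2\le(1-2\delta)dk.
\]

Write $\pi(F)=\Prob(F\cup U\text{ is independent})$. For independent $F$ we
have $\pi(F)\ge\Prob(U=\emptyset)\ge\ee^{-2dk}$. Let the sides of $C(F)$
consist of the vertices $v$ with $\pi(F\cup\{v\})\ge(1-\delta)\pi(F)$.

The event that $F\cup U$ is independent is decreasing in $U$, and on it
$\ind(U)=|U|$. The function $\ind$ is increasing. By Harris's inequality
\cite{Har}, conditioning a product measure on a decreasing event cannot raise
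the mean of an increasing function. Hence
\begin{align*}
 (1-2\delta)dk&\ge\Exp\big(|U|\ \big|\ F\cup U\text{ is independent}\big)\\
 &=\sum_vq(v)\frac{\pi(F\cup\{v\})}{\pi(F)}
 \ge(1-\delta)k\sum_{i=1}^d\frac{|C(F)_i|}{|C_i|}.
\end{align*}
The $d$ ratios on the right have mean at most $1-\delta$. So their product is
at most $1-\delta$ as well.

Given $J$, start with $F=\emptyset$. While some $v\in J$ lies outside
$V(C(F))$, add it to $F$. Each step multiplies $\pi(F)$ by less than
$1-\delta$, and $\pi(F)$ stays at least $\ee^{-2dk}$. So there are at most
$2dk/\delta$ steps.
\end{proof}

We call $F$ a \emph{fingerprint} of $J$.

\section{Boxes with thinly spread independent sets}\label{sec:thin}

The next lemma is the main step. Its proof looks for fingerprints inside a
small random sample, as is done in property testing by Blais and Seth
\cite{BS}. It also uses hashing to handle larger unauthorized sets, as do
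Applebaum, Beimel, Nir and Peter \cite{ABNP}.

\begin{lemma}\label{lem:thin}
Every box $X$ whose sides have at least $\sqrt n$ elements has a cheap sub-box
that is $\theta$-large in $X$.
\end{lemma}

\begin{proof}
Suppose not. We show that $X$ itself is cheap, which is a contradiction. Put
$n_i=|X_i|$.

\medskip\noindent\emph{Step 1: containers.}
Let $C$ be $2^d\theta$-large in $X$. Its sides have at least
$\theta\sqrt n\ge n^{1/3}$ elements. Its halves are $\theta$-large in $X$,
hence not cheap. So Lemma~\ref{lem:cont} applies to $C$, and we fix an
assignment $F\mapsto C(F)$ for each such $C$.

Given an independent $J\subseteq V(X)$, start with $C=X$. Repeatedly replace
$C$ by $C(F)$, where $F$ is a fingerprint of $J$, until $C$ is no longer
$2^d\theta$-large in $X$. A $2^d\theta$-large box has at least $\theta^2|X|$
elements, so this takes at most $h=O(\lambda)$ rounds. The last box, the
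\emph{container}, has all of $J$ among its vertices. It is determined by the
sequence of fingerprints. These are subsets of $J$ of total size at most
$ahk=O(L/\lambda)$.

\medskip\noindent\emph{Step 2: random intervals.}
Put $b=\lfloor\log(1/\theta)\rfloor-2d$ and $T=\lceil c_1L\rceil$, where $c_1$
is a large constant. Order each $X_i$ uniformly at random, independently. For
$0\le j\le b$, cut it into consecutive \emph{$j$-intervals} of length $2^jT$,
the last one possibly shorter. For large $n$, any $d$ intervals together have
at most $dT/\theta\le L^2-1$ vertices. We claim that the orders can be chosen
with the following property.
\begin{quote}
$(*)$ Let $R_i$ be a $j_i$-interval of $X_i$ for $i=1,\dots,d$. Let $C$ be a
container determined by fingerprints inside $R_1\cup\dots\cup R_d$. For each
$i$, if $|C_i|\le2^{-j_i}n_i$ then $|C_i\cap R_i|<13T$.
\end{quote}

Describe the intervals and the fingerprints by their positions in the orders.
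There are at most $((b+1)n)^d(L^2)^{ahk}=n^{O(1)}$ descriptions, and the
exponent does not depend on $c_1$. Fix one description, and reveal the
vertices at the positions of the fingerprints. This determines the container
$C$, if there is one.

Suppose $|C_i|\le2^{-j_i}n_i$. The other positions of $R_i$ hold a uniform
sample of at most $2^{j_i}T$ of the unrevealed vertices of $X_i$. Among those
vertices $C_i$ has density at most $2^{1-j_i}$. By \eqref{eq:tail}, the sample
has $12T$ or more vertices in $C_i$ with probability at most $2^{-12T}$. At
most $ahk\le T$ vertices were revealed. For large $c_1$ the union bound
therefore gives $(*)$. Fix such orders.

\medskip\noindent\emph{Step 3: types.}
A \emph{type} consists of an index $i_0$ and integers $j_i\ge0$, for
$i\ne i_0$, with sum $b$. There are $O(\lambda^{d-2})$ types. A set \emph{has}
this type if, for each $i\ne i_0$, it has fewer than $13T$ vertices in every
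$j_i$-interval of $X_i$. We claim that every independent set $I$ has some
type.

Let $g_i$ be the least $j\le b$ such that some $j$-interval $R_i$ of $X_i$
contains at least $13T$ vertices of $I$. A $0$-interval is too short for this,
so $g_i\ge1$ whenever it exists. If some $g_i$ does not exist, take $j_i=b$,
any $i_0\ne i$, and $0$ for the remaining integers.

Otherwise let $C$ be a container of $J=I\cap(R_1\cup\dots\cup R_d)$. Then
$|C_i\cap R_i|\ge13T$, so $(*)$ gives $|C_i|/n_i>2^{-g_i}$ for every $i$.
Since $C$ is not $2^d\theta$-large, there is an $i_0$ with
$\prod_{i\ne i_0}2^{-g_i}<2^d\theta$. It follows that
$\sum_{i\ne i_0}(g_i-1)\ge b$. Choose $0\le j_i\le g_i-1$ with sum $b$. By the
minimality of the $g_i$, the set $I$ has this type.

\medskip\noindent\emph{Step 4: the scheme.}
Fix a type, say with $i_0=d$. Choose a $j_i$-interval $R_i$ of $X_i$ for each
$i<d$, and let $R$ be their union. Put $u=\lceil78dT/t\rceil=O(\lambda)$. Call
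a coloring of $R$ with $u$ colors \emph{good} for $S\subseteq R$ if each color
appears on fewer than $t$ vertices of $S$.

If $|S|\le13dT$, then by \eqref{eq:tail} a uniformly random coloring fails to
be good for $S$ with probability at most $u2^{-t}\le2^{-t/2}$. There are at
most $L^{26dT}$ such sets $S$. By the union bound there is a list of
$r=O(T\lambda/t)=O(\lambda^2)$ colorings that contains a good one for each of
them.

Take a coloring from the list and a sequence of colors
$\gamma_1,\dots,\gamma_{d-1}$. Let $W$ consist of the vertices of $R_i$ with
color $\gamma_i$, for all $i<d$. Apply Lemma~\ref{lem:cell} with $Z=X_d$ and
$m=dt$. The shares in $W$ have size at most $L^{2dt}\le n^{1/5}$. Now take, in
this order,
\begin{enumerate}
\item the OR over the $u^{d-1}$ sequences of colors,
\item the AND over the $r$ colorings,
\item the OR over the choices of $(R_1,\dots,R_{d-1})$,
\item the AND over the types.
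\end{enumerate}

After the first and the second operation, all edges inside $R\cup X_d$ are
covered. After the third and the fourth, all edges in $X$ are covered.

Let $I$ be independent, and consider a type that it has. For every $R$ of that
type, $|I\cap R|\le13dT$, so some coloring in the list is good for $I\cap R$.
For this coloring every $W$ satisfies $|I\cap W|\le dt$. Thus the scheme for
$R$ is hidden from $I$. Hence so is the scheme for the type, and so is the
final scheme. The final scheme is therefore safe.

It remains to bound the shares. For a type with $i_0=d$, the number of choices
of $(R_1,\dots,R_{d-1})$ is
\[
 \prod_{i<d}\Big\lceil\frac{n_i}{2^{j_i}T}\Big\rceil
 =O\Big(\frac{2^{-b}}{T^{d-1}}\Big)\frac{|X|}{n_d}
 =O\Big(\frac{\lambda^2}{L^d}\Big)\frac{|X|}{n_d}.
\]
A vertex of $X_d$ receives $ru^{d-1}=O(\lambda^{d+1})$ elements for each
choice. A vertex of $X_i$ with $i<d$ takes part in at most $|X|/(n_in_d)$
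choices, and receives $O(\lambda^{d+1}n^{1/5})$ elements for each. As
$n_d\ge\sqrt n$, one type costs every $v\in X_i$, for every $i$, at most
$O(\lambda^{d+3}/L^d)|X|/n_i$ elements. Summing over the $O(\lambda^{d-2})$
types gives $O(\rho)|X|/n_i$. So $X$ is cheap.
\end{proof}

\section{Assembling the scheme}\label{sec:final}

We remove cheap boxes one at a time. The recursion and its potential function
are those of Yu's algorithm for triangle detection \cite{Yu}, which builds on
work of Chan \cite{Chan}.

\begin{proof}[Proof of Theorem~\ref{thm:share}]
We keep a list of disjoint boxes, initially just $V_1\times\dots\times V_d$.
Suppose that the list contains a box $X$ with $|X|\ge n^{d-1/2}$. Its sides
have at least $\sqrt n$ elements, so Lemma~\ref{lem:thin} gives a cheap
$\theta$-large sub-box $A$. Set $A$ aside, and replace $X$ by the nonempty
ones among the boxes
\[
 X^{(j)}=A_1\times\dots\times A_{j-1}\times(X_j\setminus A_j)\times
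 X_{j+1}\times\dots\times X_d\qquad(1\le j\le d).
\]
These partition $X\setminus A$. Repeat this as long as possible.

Put $\eta=\theta/(2\lambda)=4d\lambda/L$. For large $n$ we have $\eta\le1/2$
and $\ln(d/\theta)+2\le\lambda$, whence
\[
 (d/\theta)^\eta\,\ee^{-\theta/2}\le\ee^{-2\eta}\le1-\eta.
\]
We claim that the sum of $|X|^{1-\eta}$ over the list never increases. In one
step write $\alpha=|A_1|/|X_1|$ and $v_j=|X^{(j)}|/|X|$. Then $v_1=1-\alpha$.
Since $A$ is $\theta$-large, $\alpha\ge\theta$ and
$v_2+\dots+v_d\le\alpha(1-\theta)$. By concavity,
\begin{align*}
 \sum_{j=1}^dv_j^{1-\eta}
 &\le(1-\alpha)^{1-\eta}+d^\eta\big(\alpha(1-\theta)\big)^{1-\eta}\\
 &\le1-(1-\eta)\alpha+\alpha(d/\theta)^\eta\,\ee^{-\theta/2}\le1.
\end{align*}
This proves the claim. At the end, every box on the list has fewer than
$n^{d-1/2}$ elements. So these boxes contain in total at most
\[
 n^{(d-1/2)\eta}\,n^{d(1-\eta)}=n^{d-\eta/2}=n^d/L^{2d}
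\]
tuples. Call the edges among them \emph{leftover}.

The cheap boxes set aside are disjoint. For $v\in V_i$, the sum of $|A|/|A_i|$
over those with $v\in A_i$ is thus at most $n^{d-1}$. So the OR of their
schemes is safe, covers every edge that is not leftover, and has shares of
size at most $c_0\rho n^{d-1}$.

Call a vertex \emph{heavy} if it lies in more than $n^{d-1}/L^d$ leftover
edges. Each class has at most $n/L^d$ heavy vertices. Assign every leftover
edge to one of its vertices, choosing one that is not heavy if possible. A
heavy vertex is assigned only edges made of heavy vertices. So no vertex is
assigned more than $n^{d-1}/L^d$ edges.

For each $i$ and each $(d-1)$-tuple $f$ from the classes other than $V_i$,
write the secret as a fresh random sum of $d$ terms. Give one term to each
member of $f$. Give the last term to every $z\in V_i$ to which $f\cup\{z\}$ is
assigned. An independent set misses at least one term, so each of these
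schemes is safe. Together they cover the leftover edges, with shares of size
at most $n^{d-1}/L^d+dn^{d-2}$.

The OR of the two parts realizes $\KK$ with shares of size $O(\rho n^{d-1})$,
as required.
\end{proof}

\end{document}
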